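\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linktocpage,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\overline{m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Per}{\operatorname{Per}_\nu}

\begin{document}
\title{\textbf{Quantitative Estimates for Homogenization of Minimal Surfaces in Randomly Perforated Media}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the homogenization of the surface energy on $\Z^d$ defined by independent edge capacities, which are allowed to vanish. The effective surface tension is the flow constant of first passage percolation. We assume only that the capacities have finite variance and that the positive ones form a supercritical percolation. We prove that the expected minimal cut of a cylinder of size $n$, per unit area, differs from the flow constant by $O(n^{-1+1/d}(\log n)^{1/d})$, uniformly in the direction. To our knowledge, this is the first rate for general laws and directions when $d\geq3$. No exponent larger than $1$ is possible in this generality. As an application, we obtain algebraic rates for the isoperimetric profile of the supercritical percolation cluster, and for the convergence of its optimizers to the Wulff shape. One step of the proof carries the extension idea of Wang, Xu and Zhao over to linear growth and random holes.\\
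\textbf{Key words.} homogenization; perforated media; minimal surfaces; convergence rates; flow constant; Wulff shape.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Hypotheses and main results}

This paper establishes error estimates for a random surface energy in a medium with random holes. Let $d\geq2$, and attach a capacity $t_e\geq0$ to each nearest-neighbour edge $e$ of $\Z^d$. We impose two conditions.
\begin{itemize}
\item[1.] \emph{Independence}. The variables $t_e$ are independent and identically distributed, and
\begin{equation}\label{a:1}
\E\, t_e^2<\infty .
\end{equation}
\item[2.] \emph{Connectedness}. If $p_c(d)$ denotes the threshold of bond percolation, then
\begin{equation}\label{a:2}
\PP(t_e>0)>p_c(d).
\end{equation}
\end{itemize}
An edge is called \emph{open} if $t_e>0$, and the other edges are the holes. We write $\C$ for the infinite open cluster, and $\theta=\PP(0\in\C)$.

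For $e=\{x,x+\mathrm e_i\}$ let $\nabla u(e)=u(x+\mathrm e_i)-u(x)$. For a finite set $U\subset\Z^d$, let $\partial U$ be the set of vertices of $U$ with a neighbour outside $U$. Consider the Dirichlet problem
\begin{equation}\label{pde:1}
m(g;U)=\min\big\{T(u;U):\ u=g\text{ on }\partial U\big\},
\qquad T(u;U)=\sum_{e\subset U}t_e|\nabla u(e)|,
\end{equation}
and set $\m(g;U)=\E\,m(g;U)$. Formally, its Euler--Lagrange equation is $\nabla\cdot(t\nabla u/|\nabla u|)=0$, with no flux through the holes. The effective integrand is given by the cell formula
\begin{equation}\label{eq:nu}
\nu(\xi)=\lim_{\ell\to\infty}\nu_\ell(\xi),\qquad
\nu_\ell(\xi)=\ell^{-d}\,\m(g_\xi;Q_\ell),
\end{equation}
where $g_\xi(x)=\xi\cdot x$ and $Q_\ell=\{1,\dots,\ell\}^d$ (see Lemma \ref{lemma:2.1}).

When $g$ is a characteristic function, \eqref{pde:1} is a minimal surface problem. Let $|\xi|=1$, and let $A\subset\R^d$ be any closed $(d-1)$-dimensional cube of side $n$, normal to $\xi$, with centre $x_A$. Define
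\[
Z=\{x+s\xi:\ x\in A,\ |s|\leq b\},\qquad
\tau(A,b)=m\big(\one_{\{\xi\cdot(x-x_A)>0\}};Z\cap\Z^d\big).
\]
Thus $\tau(A,b)$ is the least capacity of a surface in $Z$ spanning the rim of $A$. Equivalently, it is the maximal flow between the two halves of the boundary of $Z$. The limit of $\E\,\tau(A,b)/n^{d-1}$ as $n,b\to\infty$ is known as the \emph{flow constant} \cite{K1,RT}. Our first result gives the speed of this convergence. Put
\[
\rho(s)=s^{-1}(s\log s)^{1/d},\qquad s\geq2 .
\]

\begin{theorem}[convergence rates]\label{thm:1}
Assume \eqref{a:1} and \eqref{a:2}. For every unit vector $\xi$, every cube $A$ as above and all $n,b\geq16d$,
\begin{equation}\label{pri:1}
-\frac Cn\ \leq\ \frac{\E\,\tau(A,b)}{n^{d-1}}-\nu(\xi)\ \leq\ C\rho(\min\{n,b\}),
\end{equation}
where $C$ depends only on $d$ and the law of $t_e$. In particular, $\nu(\xi)$ is the flow constant, and for $b\geq n$ the error is $O(n^{-1+1/d}(\log n)^{1/d})$.
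\end{theorem}

\begin{remark}
For $d=3$ the rate is $n^{-2/3}(\log n)^{1/3}$. We do not claim that the exponent $1-1/d$ is optimal. It cannot be replaced by a number larger than $1$: take $t_e\equiv1$, $\xi=\mathrm e_d$, an axis-parallel cube $A$ and a half-integer $n$. For $d=2$, cuts are dual paths, and \eqref{pri:1} has the order $\sqrt{n\log n}/n$ already known for passage times \cite{DK,Te}. The new case is $d\geq3$.
\end{remark}

We turn to the isoperimetric problem on $\C$. Suppose that $t_e\in\{0,1\}$, so that $T(H):=T(\one_H;\Z^d)$ counts the open edges leaving $H$. On the event $\{0\in\C\}$, the anchored isoperimetric profile is
\[
\varphi_n=\min\Big\{\frac{T(H)}{|H|}:\ 0\in H\subset\C,\ H\text{ is connected by open edges},\ |H|\leq n^d\Big\}.
\]
Let $W=\{q:\ q\cdot\xi\leq\nu(\xi)\text{ for all }\xi\}$ be the Wulff shape, let $W_*$ be its dilate of volume $1/\theta$, and set
\[
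\varphi_*=d\,|W|^{1/d}\theta^{1/d-1},\qquad
\delta_n=\big(n^{1-d}\log n\big)^{\frac1{3d-2}} .
\]

\begin{theorem}[quantitative Wulff theorem]\label{thm:2}
Let $t_e\in\{0,1\}$ and $p=\PP(t_e=1)>p_c(d)$. Almost surely on $\{0\in\C\}$, for all large integers $n$,
\begin{equation}\label{pri:2}
|n\varphi_n-\varphi_*|\leq C\delta_n ,
\end{equation}
and every minimizer $H$ for $\varphi_n$ satisfies
\begin{equation}\label{pri:3}
\inf_{x\in\R^d}\big|H\,\triangle\,\big(\C\cap(x+nW_*)\big)\big|\leq C\delta_n^{1/2}n^d ,
\end{equation}
where $C$ depends only on $d$ and $p$.
\end{theorem}

\subsection{Related to the holes and the linear growth}

Our argument is related to the work of L. Wang, Q. Xu and P. Zhao \cite{WXZ} on strongly monotone equations in periodically perforated domains. They extend functions across the holes with control of the gradient, and then compute on the full domain. They insert a smoothed gradient into the nonlinear corrector, and split the error into a boundary layer part and an interior part. We adapt the extension step of this scheme, and two of its other ingredients have counterparts here.
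\begin{enumerate}
\item[(i).] \emph{Extension}. Our holes are not separated, and they may percolate. Moreover, the energy controls the gradient only in $L^1$. We therefore extend each level set separately. Lemma \ref{lemma:ext} replaces a set by one of no larger capacity, whose full perimeter is bounded by the original capacity.
\item[(ii).] \emph{Flux correctors}. In \cite{WXZ} they allow one to replace the oscillating flux by its mean. Their bounds come from periodicity and strong monotonicity, and we have neither. Lemma \ref{lemma:3.1} is the substitute. It bounds the capacity of every cut of a cube from below by the \emph{mean} minimal capacity with the same trace, up to a small error. The point is that the trace of a surface has codimension two, and so carries little entropy.
\item[(iii).] \emph{Smoothing}. We know no regularity of $\nu$ beyond convexity, and nothing about the shape of minimal cuts. However, $\m(\cdot\,;Q_\ell)$ is deterministic and convex, so averaging over translations can only decrease it. The average of the translates of a function is almost affine, however rough its level sets are.
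\end{enumerate}

\subsection{Related to previous works and the present contribution}

H. Kesten \cite{K1} introduced the flow constant for $d=3$. Laws of large numbers in all dimensions are due to Y. Zhang \cite{Zh} and to R. Rossignol and M. Th\'eret \cite{RT}. For qualitative homogenization of random surface energies, see \cite{BP,CDSZ}. The quantitative results \cite{Zh,RT,BR,DG} bound the fluctuations of the minimal cut about its mean. They do not bound the distance from the mean to the limit.

For passage times, that distance was estimated by K. Alexander \cite{Al}, and his bound was sharpened by M. Damron and N. Kubota \cite{DK} and by R. Tessera \cite{Te}. These arguments cut a path into pieces and concatenate the pieces in a new order, which one cannot do with surfaces. Alexander's combination of concentration and convexity is nevertheless the closest precedent for Lemmas \ref{lemma:3.1}--\ref{lemma:3.3}.

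We borrow three further ideas. Counting the boundary conditions of cuts goes back to \cite{K1,Zh}, where the cuts are then patched by reflections. Lemma \ref{lemma:ext} is a version, for arbitrary sets, of Zhang's bound \cite{Zh} on the size of minimal cutsets, and it rests on the same kind of renormalization. The passage between the surface problem and the convex cell formula \eqref{eq:nu} was used in periodic media by A. Chambolle and G. Thouroude \cite{CT}.

The convergence of the rescaled isoperimetric constant of the cluster was conjectured by I. Benjamini. It was proved in the plane by M. Biskup, O. Louidor, E. Procaccia and R. Rosenthal \cite{BLPR}. In higher dimensions, J. Gold \cite{Go} treated a modified Cheeger constant, and B. Dembin \cite{De} treated $\varphi_n$. These works also identify the limit shape, but give no rate. As far as we know, Theorem \ref{thm:2} is new for every $d\geq2$.

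Finally, rates in stochastic homogenization are available for uniformly convex functionals \cite{AS}, for non-degenerate monotone operators \cite{CG}, and for linear equations on percolation clusters \cite{AD} or with high contrast \cite{AKL}. None of these works covers linear growth.

\subsection{Organization of the paper}

Section \ref{sec:2} states the lemmas on cell problems, smoothing and extension, and their proofs are postponed to Section \ref{sec:5}. Theorem \ref{thm:1} is proved in Section \ref{sec:3}, and Theorem \ref{thm:2} in Section \ref{sec:4}. The published results that we use are collected in Section \ref{sec:6}.

\subsection{Notation}
\begin{enumerate}
\item[(1).] Estimates. The constants $C,c>0$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $d$ and the law of $t_e$. The same applies to the word ``large'' for $\ell$ and $N$.
\item[(2).] Sets. The symbol $|\cdot|$ denotes cardinality in $\Z^d$ and volume in $\R^d$. For $E\subset\Z^d$, the \emph{cut} $\Sigma(E)$ is the set of edges with exactly one endpoint in $E$. The set $\widetilde E=E+[-\frac12,\frac12)^d$ has perimeter $|\Sigma(E)|$. A \emph{box} is a product of lattice intervals.
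\item[(3).] Energies. We write $T(E;U)=T(\one_E;U)$, and omit $U$ when $U=\Z^d$. In $m$ and $\m$, a subset of $\R^d$ stands for its set of lattice points. For $F\subset\R^d$ with normal $\vec n$, we set $\Per(F)=\int_{\partial^*F}\nu(\vec n)\,dS$.
\end{enumerate}

\section{Preliminaries}\label{sec:2}

\subsection{Properties of cell problems}

\begin{lemma}\label{lemma:2.1}
Let $U\subset\Z^d$ be finite. Then $m(\cdot\,;U)$ and $\m(\cdot\,;U)$ are seminorms which vanish on constants, and
\begin{gather}
\m(g;U)\lesssim\min\Big\{\sum_{e\subset U}|\nabla g(e)|,\ \sum_{x\in\partial U}|g(x)|\Big\},\label{f:lip}\\
\m(g;U)=\int_\R\m(\one_{\{g>s\}};U)\,ds .\label{f:coarea}
\end{gather}
If the sets $U_j\subset U$ are disjoint, and $\mathcal B$ is the set of edges of $U$ contained in no $U_j$, then
\begin{equation}\label{f:glue}
\m(g;U)\leq\sum_j\m(g;U_j)+C\sum_{e\in\mathcal B}|\nabla g(e)| .
\end{equation}
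Moreover, the limit \eqref{eq:nu} exists, $\nu_\ell(\xi)\lesssim|\xi|$, and
\begin{equation}\label{f:sub}
\nu(\xi)\leq\nu_\ell(\xi)+C|\xi|/\ell .
\end{equation}
\end{lemma}

\begin{lemma}[Poincar\'e's inequality]\label{lemma:2.2}
If $R$ is a box with sides at most $h$, then for every set $E$,
\begin{equation}\label{f:poin}
\min\{|R\cap E|,|R\setminus E|\}\leq 2h\,\big|\{e\in\Sigma(E):e\subset R\}\big| .
\end{equation}
\end{lemma}

\subsection{Smoothing operators}

Fix $\zeta\in C_0^\infty(B(0,1))$ with $\zeta\geq0$ and $\int\zeta=1$, and let $S_rf=f*r^{-d}\zeta(\cdot/r)$.

\begin{lemma}\label{lemma:2.3}
Let $E\subset\Z^d$ be finite and $v=S_r\one_{\widetilde E}$. Then
\begin{equation}\label{f:sm1}
\|\nabla v\|_{L^1}+r\|\nabla^2v\|_{L^1}+r^{-1}\|v-\one_{\widetilde E}\|_{L^1}\lesssim|\Sigma(E)|,
\end{equation}
and
\begin{equation}\label{f:sm2}
\int_{\R^d}\nu_\ell(\nabla v)\leq\ell^{-d}\sum_{z\in\Z^d}\m\big(\one_E(z+\cdot);Q_\ell\big)+C\frac\ell r|\Sigma(E)| .
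\end{equation}
\end{lemma}

\subsection{Extension operators}

\begin{lemma}[extension property]\label{lemma:ext}
Assume \eqref{a:2} and let $N$ be large. With probability at least $1-CN^{-3}$, for every $E\subset[-N,N]^d\cap\Z^d$ there is a set $PE\subset[-2N,2N]^d\cap\Z^d$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Every open edge of $\Sigma(PE)$ belongs to $\Sigma(E)$.
\item[\rm(ii)] $|\Sigma(PE)|\lesssim\sum_{e\in\Sigma(E)}\min\{t_e,1\}$.
\item[\rm(iii)] Every $x\in E\triangle PE$ is within distance $C\log N$ of an edge of $\Sigma(E)$. If $x\in\C$, this edge can be taken open.
\end{enumerate}
\end{lemma}

\section{Convergence rates}\label{sec:3}

\subsection{Error estimates for cell problems}

In this subsection $\ell$ is large, and we abbreviate
\[
Q=Q_\ell,\qquad \m(g)=\m(g;Q),\qquad h=(\ell\log\ell)^{1/d},\qquad \rho=\rho(\ell)=h/\ell .
\]
We stress that $\m$ is a deterministic functional. When it is evaluated at a random function, no expectation is taken over that function.

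An edge of $Q$ is \emph{outer} if it has an endpoint in $\partial Q$, and \emph{inner} otherwise. For a set $E$, let $I(E)$ be the number of edges of $Q$ in $\Sigma(E)$, and let $J(E)$ be the number of outer ones among them.

\begin{lemma}[uniform lower bound]\label{lemma:3.1}
Let $M\geq1$. With probability at least $1-\ell^{-M}$, every $E\subset Q$ satisfies
\begin{equation}\label{pri:3.1}
\m(\one_E)\leq T(E;Q)+C_M\big\{\rho I(E)+hJ(E)\big\},
\end{equation}
where $C_M$ also depends on $M$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We coarsen the trace of $E$. Split $\{1,\dots,\ell\}$ into intervals of lengths between $h$ and $3h$. Their products divide each of the $2d$ faces of $Q$ into $(d-1)$-dimensional boxes, called cells. Two cells are \emph{adjacent} if they lie side by side in one face, or if they lie in two faces and share a side. In both cases their union is, as a graph, a box with sides at most $6h$. The adjacency graph is connected and has at most $\ell^d$ edges.

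Give a cell the value $1$ if more than half of its points lie in $E$, and the value $0$ otherwise. Let $f\subset\partial Q$ be the union of the cells with value $1$, and let $j$ be the number of adjacent pairs with different values. Applying \eqref{f:poin} in each cell gives
\begin{equation}\label{f:3.1}
|f\triangle(E\cap\partial Q)|\lesssim hJ(E),\qquad\text{hence}\qquad
\m(\one_E)\leq^{\eqref{f:lip}}\m(\one_f)+ChJ(E).
\end{equation}
The union of two adjacent cells with different values contains at least $h^{d-1}/2$ points of $E$, and at least as many points of its complement. By \eqref{f:poin}, it contains at least $ch^{d-2}$ edges of $\Sigma(E)$. These unions have bounded overlap, so
\begin{equation}\label{f:3.2}
j\lesssim h^{2-d}J(E).
\end{equation}
If $j=0$, then $f$ is empty or equal to $\partial Q$. In this case $\m(\one_f)=0$, and \eqref{pri:3.1} follows from \eqref{f:3.1}. For $j\geq1$, there are at most $2\ell^{dj}$ assignments of values with exactly $j$ unequal pairs, because those pairs and one value determine the assignment.

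\textbf{Step 2.} Fix an assignment with $j\geq1$, its set $f$, and integers $1\leq I\leq d\ell^d$ and $0\leq J\leq d\ell^d$. Let $\mathcal F$ be the family of sets $G\subset Q$ with $G\cap\partial Q=f$ which cut at most $I$ inner edges and at most $J$ outer edges. If $\mathcal F\neq\emptyset$, put
\[
X=\min_{G\in\mathcal F}\ \sum_{e\in\Sigma(G),\ e\text{ inner}}t_e .
\]
The first minimizer, in a fixed ordering of $\mathcal F$, is independent of the outer capacities. Using it as a competitor for $m(\one_f;Q)$, we get
\begin{equation}\label{f:3.3}
\m(\one_f)\leq\E X+J\,\E t_e .
\end{equation}
Replace one capacity $t_e$ by an independent copy $t'_e$. Then $X$ increases by at most $t'_e$, and it does not increase unless $e$ is an inner edge cut by the minimizer. Theorem \ref{thm:blm} therefore applies with $\kappa=I\,\E t_e^2$, and gives
\[
\PP\Big(X<\E X-L\sqrt{Ij\log\ell}\Big)\leq\ell^{-cL^2j}.
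\]
We sum over $I$, $J$, the assignments and $j\geq1$. If $L$ is large in terms of $M$, then with probability at least $1-\ell^{-M}$ we have, for all these choices at once,
\begin{equation}\label{f:3.4}
\m(\one_f)\leq X+CJ+L\sqrt{Ij\log\ell}.
\end{equation}

\textbf{Step 3.} Assume \eqref{f:3.4}, and let $E\subset Q$ have $j\geq1$. The set $G=(E\setminus\partial Q)\cup f$ cuts the same inner edges as $E$, and $J(G)\lesssim hJ(E)$ by \eqref{f:3.1}. We take $I=I(E)$ and $J=J(G)$, so that $X\leq T(E;Q)$. Since $h^d=\ell\log\ell$,
\[
Ij\log\ell\lesssim^{\eqref{f:3.2}}I(E)J(E)h^{2-d}\log\ell=\rho I(E)\cdot hJ(E).
\]
Now \eqref{pri:3.1} follows from \eqref{f:3.1}, \eqref{f:3.4} and Young's inequality.
\end{proof}

\begin{lemma}[averaging over translations]\label{lemma:3.2}
Let $\ell\leq N\leq\ell^{3d}$. With probability at least $1-N^{-3}$, every finite $E\subset\Z^d$ and every $\mathcal Z\subset[-3N,3N]^d\cap\Z^d$ satisfy
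\begin{equation}\label{pri:3.2}
\ell^{-d}\sum_{z\in\mathcal Z}\m\big(\one_E(z+\cdot)\big)\leq T(E;\mathcal Z+Q)+C\rho|\Sigma(E)| .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:3.1}, with $M=M(d)$ large, in all the cubes $z+Q$ with $z\in[-3N,3N]^d$. Then sum \eqref{pri:3.1} over $z\in\mathcal Z$. A given edge lies in at most $\ell^d$ of the cubes, and it is an outer edge of at most $4d\ell^{d-1}$ of them. It remains to note that $h\ell^{d-1}=\rho\ell^d$.
\end{proof}

\begin{lemma}[rates for the cell formula]\label{lemma:3.3}
For all $\ell\geq2$ and $\xi\in\R^d$,
\begin{equation}\label{pri:3.3}
|\nu_\ell(\xi)-\nu(\xi)|\lesssim\rho(\ell)|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|\xi|=1$ and that $\ell$ is large. Let $N=\ell^2$. It suffices to show
\begin{equation}\label{f:3.5}
\nu_\ell(\xi)\leq\nu_N(\xi)+C\rho(\ell).
\end{equation}
Indeed, $\sum_{i\geq0}\rho(\ell^{2^i})\lesssim\rho(\ell)$, so iterating \eqref{f:3.5} gives $\nu_\ell(\xi)\leq\nu(\xi)+C\rho(\ell)$. The other inequality is \eqref{f:sub}.

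We work on the event where Lemma \ref{lemma:3.2} holds, and where Lemma \ref{lemma:ext} holds with $2N$ in place of $N$. Its probability is at least $1-CN^{-3}$.

\textbf{Step 1.} Extension. Let $u$ be a minimizer for $m(g_\xi;Q_N)$, continued by $g_\xi$ outside $Q_N$. Put $U_i=\{1-i\ell,\dots,N+i\ell\}^d$. After truncating $u$ in $Q_N$, we may assume that $|u|<\Lambda:=3dN$ in $U_4$. Define
\[
E_s=\{x\in U_4:u(x)>s\},\qquad \tilde u=-\Lambda+\int_{-\Lambda}^{\Lambda}\one_{PE_s}\,ds .
\]
We have $\int_{-\Lambda}^\Lambda T(E_s;U_4)\,ds=T(u;U_4)$, and only $O(N^{d-1})$ edges leave $U_4$. So Lemma \ref{lemma:ext} (i) and (ii) give
\begin{equation}\label{f:3.6}
\int_{-\Lambda}^\Lambda T(PE_s;U_4)\,ds\leq T(u;U_4),\qquad
\int_{-\Lambda}^\Lambda|\Sigma(PE_s)|\,ds\lesssim T(u;U_4)+N^d .
\end{equation}
Let $x\in U_3\setminus U_1$. Within distance $\ell$ of $x$, the set $E_s$ agrees with the half-space $\{g_\xi>s\}$. By Lemma \ref{lemma:ext} (iii), $x\in E_s\triangle PE_s$ is possible only if $|\xi\cdot x-s|\lesssim\log N$. Hence
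\begin{equation}\label{f:3.7}
|\tilde u-g_\xi|\lesssim\log N\qquad\text{in }U_3\setminus U_1 .
\end{equation}

\textbf{Step 2.} Smoothing. Let $\mathcal Z=\{-3\ell,\dots,N+2\ell\}^d$, so that $\mathcal Z+Q=U_3$, and set
\[
g(x)=\frac1{|\mathcal Z|}\sum_{z\in\mathcal Z}\tilde u(z+x),\qquad x\in Q .
\]
For an edge $e\subset Q$, the sum which defines $\nabla(g-g_\xi)(e)$ telescopes in the direction of $e$. What remains is $O(N^{d-1})$ values of $\tilde u-g_\xi$ at points of $U_3\setminus U_1$. By \eqref{f:3.7}, $|\nabla(g-g_\xi)(e)|\lesssim N^{-1}\log N\lesssim\rho$. Therefore
\begin{equation}\label{f:3.8}
\nu_\ell(\xi)=\ell^{-d}\,\m(g_\xi)\leq^{\eqref{f:lip}}\ell^{-d}\,\m(g)+C\rho .
\end{equation}
On the other hand, $\m$ is a seminorm which vanishes on constants, and $|\mathcal Z|\geq N^d$. So
\begin{equation}\label{f:3.9}
\begin{aligned}
\ell^{-d}\,\m(g)&\leq N^{-d}\int_{-\Lambda}^\Lambda\ell^{-d}\sum_{z\in\mathcal Z}\m\big(\one_{PE_s}(z+\cdot)\big)\,ds\\
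&\leq^{\eqref{pri:3.2},\eqref{f:3.6}}(1+C\rho)N^{-d}\,T(u;U_4)+C\rho .
\end{aligned}
\end{equation}

\textbf{Step 3.} The boundary layer. There are $O(\ell N^{d-1})$ edges of $U_4$ not contained in $Q_N$, and $u=g_\xi$ at their endpoints. Thus $N^{-d}\,\E\,T(u;U_4)\leq\nu_N(\xi)+C/\ell$. Combining \eqref{f:3.8} with \eqref{f:3.9} and integrating over our event, we obtain
\[
(1-CN^{-3})\,\nu_\ell(\xi)\leq(1+C\rho)\big(\nu_N(\xi)+C/\ell\big)+C\rho .
\]
Since $\nu_\ell(\xi)$ and $\nu_N(\xi)$ are bounded, this proves \eqref{f:3.5}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:1}}

Write $\mu(U,s)=\m(\one_{\{g_\xi>s\}};U)$ and $s_0=\xi\cdot x_A$, so that $\E\,\tau(A,b)=\mu(Z,s_0)$. We use two observations. By stationarity,
\begin{equation}\label{f:3.10}
\mu(U+z,s+\xi\cdot z)=\mu(U,s)\qquad\text{for }z\in\Z^d .
\end{equation}
Next, let $U$ be a cylinder with axis $\xi$ whose base is a cube of side at most $n$. Suppose that $|s-s'|\leq d$, and that the planes $\{g_\xi=s\}$ and $\{g_\xi=s'\}$ cross $U$ at distance at least $2$ from its top and bottom. Then the two boundary data differ at $O(n^{d-2})$ vertices, and \eqref{f:lip} gives
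\begin{equation}\label{f:3.11}
|\mu(U,s)-\mu(U,s')|\lesssim n^{d-2}.
\end{equation}

\textbf{Step 1.} Affine data in a cylinder. Let $\lambda=\min\{n,b\}$. Let $Z'$ be the cylinder with the same centre and orientation as $Z$, with base of side $n-2d$ and with half-height $b/4$. We claim that
\begin{equation}\label{f:3.12}
\m(g_\xi;Z')\leq\tfrac12bn^{d-1}\big(\nu(\xi)+C\rho(\lambda)\big).
\end{equation}
Partition $Z'\cap\Z^d$ into maximal dyadic lattice cubes. Their sides satisfy $2^i\lesssim\lambda$. Those of side $2^i$ lie within distance $C2^i$ of the boundary of $Z'$, so together they contain $O(2^ibn^{d-1}/\lambda)$ points. By \eqref{pri:3.3}, one such cube and the edges leaving it contribute at most $2^{id}(\nu(\xi)+C\rho(2^{i+1}))$ to the right-hand side of \eqref{f:glue}. The claim follows from
\[
|Z'\cap\Z^d|\leq\tfrac12bn^{d-1}(1+C/\lambda),\qquad
\sum_{2^i\lesssim\lambda}2^i\rho(2^{i+1})\lesssim\lambda\rho(\lambda).
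\]

\textbf{Step 2.} The upper bound. Let $|s-s_0|\leq b/4-2d$, and choose $z\in\Z^d$ within distance $\sqrt d/2$ of $(s_0-s)\xi$. Then $Z'+z\subset Z$. Among the edges of $Z$ which cross $\{g_\xi=s_0\}$, only $O(n^{d-2})$ are not contained in $Z'+z$. Hence
\[
\mu(Z,s_0)\leq^{\eqref{f:glue}}\mu(Z'+z,s_0)+Cn^{d-2}
\leq^{\eqref{f:3.10},\eqref{f:3.11}}\mu(Z',s)+Cn^{d-2}.
\]
Integrating in $s$ and using \eqref{f:coarea}, we get
\[
(b/2-4d)\,\E\,\tau(A,b)\leq\m(g_\xi;Z')+Cbn^{d-2}.
\]
Together with \eqref{f:3.12}, this is the upper bound in \eqref{pri:1}.

\textbf{Step 3.} The lower bound, which is the usual subadditivity argument. For each $s$, tile the plane $\{g_\xi=s\}$ by cubes of side $n+2d$ parallel to $A$. For each tile, choose a lattice translate of $Z$ whose centre is within distance $\sqrt d/2$ of the centre of the tile. These translates are disjoint. Keep those contained in $[1,N]^d$, and let $k(s)$ be their number. By Fubini's theorem, $\int k(s)\,ds\leq N^dn^{1-d}$.

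Consider the edges of $Q_N$ which cross the plane and lie in no kept cylinder. All but $O(k(s)n^{d-2})$ of them are within distance $C(n+b)$ of $\partial Q_N$. Also, a given edge crosses the plane only for $s$ in an interval of length at most $1$. So \eqref{f:coarea}, \eqref{f:glue}, \eqref{f:3.10} and \eqref{f:3.11} yield
\[
\m(g_\xi;Q_N)\leq N^dn^{1-d}\big(\E\,\tau(A,b)+Cn^{d-2}\big)+C(n+b)N^{d-1}.
\]
Dividing by $N^d$ and letting $N\to\infty$ completes the proof. \qed

\section{Isoperimetric estimates}\label{sec:4}

In this section $t_e\in\{0,1\}$. By Theorem \ref{thm:perc} (c) and Theorem \ref{thm:1}, $\nu(\mathrm e_i)>0$. Convexity and reflection symmetry give $\nu(\xi)\geq|\xi_i|\nu(\mathrm e_i)$. So $\nu$ is a norm, and $W$ is a convex body with $0$ in its interior. For large $n$ we set
\[
\delta=\delta_n,\qquad r=\lceil\delta n\rceil,\qquad \ell=\lceil\delta^2n\rceil,\qquad N=n^d,\qquad k=\lceil\log^2n\rceil .
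\]
These scales satisfy
\begin{equation}\label{f:4.1}
\delta\geq n^{-1/3},\qquad \ell\leq N\leq\ell^{3d},\qquad \rho(\ell)+\frac\ell r+\frac rn\lesssim\delta .
\end{equation}
The set $\K_k$ and the regular $k$-blocks are defined before Theorem \ref{thm:perc}.

\begin{lemma}[geometry of the cluster]\label{lemma:4.1}
With probability at least $1-Cn^{-2}$, every $k$-block meeting $[-3N,3N]^d$ is regular, and every lattice cube $R\subset[-3N,3N]^d$ of side $r$ satisfies
\begin{equation}\label{f:dens}
\big||\C\cap R|-\theta r^d\big|\leq\delta r^d .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:perc}, outside an event of probability $CN^de^{-ck}$, all these blocks are regular and $\C$ coincides with $\K_k$ in $[-3N,3N]^d$. Also $|\PP(x\in\K_k)-\theta|\leq\delta/2$. The events $\{x\in\K_k\}$ are independent when $x$ runs through a residue class modulo $2k+1$. Hoeffding's inequality in each class shows that $||\K_k\cap R|-\theta r^d|>\delta r^d$ has probability at most $Ck^d\exp(-c\delta^2(r/k)^d)$. Since $\delta^2r^d\geq n^{2/3}$, a union bound over $R$ finishes the proof.
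\end{proof}

\begin{lemma}[first-order approximation]\label{lemma:4.2}
With probability at least $1-Cn^{-2}$, either $0\notin\C$ or
\begin{equation}\label{f:up}
n\varphi_n\leq\varphi_*+C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $n'=(1-C_1\delta)n$, with $C_1$ to be chosen, and let $v=S_r\one_{n'W_*}$. By Jensen's inequality,
\[
\int\nu(\nabla v)\leq\Per(n'W_*)\leq\varphi_*n^{d-1}.
\]
We have $|\nabla v|\lesssim r^{-1}$ and $|\nabla^2v|\lesssim r^{-2}$, and $\nabla v$ vanishes outside the $r$-neighbourhood of the boundary of $n'W_*$.

Tile $\Z^d$ by translates $Q^j$ of $Q_\ell$. Only $O(n^{d-1}r\ell^{-d})$ of them come within distance $d$ of the support of $\nabla v$. In each of these cubes, let $u$ be a minimizer for $m(v;Q^j)$ with values in $[0,1]$. Elsewhere let $u=v$. The edges between different cubes contribute $O(n^{d-1}/\ell)$ to $T(u)$. By \eqref{f:lip} and \eqref{pri:3.3},
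\[
\m(v;Q^j)\leq\int_{\widetilde{Q^j}}\nu(\nabla v)+C\ell^d\big(\rho(\ell)r^{-1}+\ell r^{-2}\big).
\]
With \eqref{f:4.1}, this gives $\sum_j\m(v;Q^j)\leq(\varphi_*+C\delta)n^{d-1}$. The variables $m(v;Q^j)$ are independent and lie in $[0,C\ell^d/r]$. By Hoeffding's inequality, their sum exceeds its mean by $\delta n^{d-1}$ with probability at most
\[
\exp(-c\delta^2n^{d-1}r\ell^{-d})\leq e^{-c/\delta}.
\]

Outside this event, $T(u)\leq(\varphi_*+C\delta)n^{d-1}$. Since $T(u)=\int_0^1T(\{u>s\})\,ds$, some level set $E$ satisfies
\[
T(E)\leq(\varphi_*+C\delta)n^{d-1},\qquad (n'-Cr)W_*\cap\Z^d\subset E\subset(n'+Cr)W_* .
\]
Assume the conclusion of Lemma \ref{lemma:4.1} and that $0\in\C$. Let $H$ be the set of points joined to $0$ by open paths in $E$. Then $T(H)\leq T(E)$. By following regular blocks, any $x\in\C\cap nW_*$ is joined to $0$ by an open path within distance $Ck\leq r$ of the segment $[0,x]$. So, with a larger $C$,
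\[
\C\cap(n'-Cr)W_*\subset H\subset\C\cap(n'+Cr)W_* .
\]
By \eqref{f:dens}, $|H|=(n')^d+O(\delta n^d)$, with a constant independent of $C_1$. For $C_1$ large enough, we get $(1-C\delta)n^d\leq|H|\leq n^d$. Thus $H$ is admissible, and \eqref{f:up} follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:2}.}
By the Borel--Cantelli lemma, almost surely the conclusions of Lemmas \ref{lemma:ext}, \ref{lemma:3.2}, \ref{lemma:4.1} and \ref{lemma:4.2} hold for all large $n$. Let $H$ be a minimizer for $\varphi_n$. Then $H\subset[-N,N]^d$, and
\begin{equation}\label{f:4.2}
nT(H)\leq(\varphi_*+C\delta)|H| .
\end{equation}

\textbf{Step 1.} Extension. Let $E=PH$. By Lemma \ref{lemma:ext} and \eqref{f:4.2},
\begin{equation}\label{f:4.3}
T(E)\leq T(H),\qquad|\Sigma(E)|\lesssim\frac{|H|}n,\qquad
|H\triangle(E\cap\C)|\lesssim(\log n)^d\,T(H)\lesssim\delta|H| .
\end{equation}
Tile $\Z^d$ by cubes of side $r$, and let $E'$ be the union of those more than half filled by $E$. By \eqref{f:poin}, $|E\triangle E'|\lesssim r|\Sigma(E)|\lesssim\delta|H|$. By \eqref{f:dens}, $|E'\cap\C|=(\theta+O(\delta))|E'|$. Together with \eqref{f:4.3}, these give
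\begin{equation}\label{f:4.4}
\theta|E|=(1+O(\delta))|H| .
\end{equation}

\textbf{Step 2.} Smoothing. Let $v=S_r\one_{\widetilde E}$. Only points $z\in[-3N,3N]^d$ contribute to the sum in \eqref{f:sm2}. So Lemma \ref{lemma:2.3}, \eqref{pri:3.2} and \eqref{pri:3.3} yield
\[
\int\nu(\nabla v)\leq T(E)+C\Big(\rho(\ell)+\frac\ell r\Big)|\Sigma(E)|\leq T(H)+C\delta\frac{|H|}n,
\qquad\|v-\one_{\widetilde E}\|_{L^1}\lesssim\delta|H| .
\]
The two left-hand sides equal $\int_0^1\Per(\{v>s\})\,ds$ and $\int_0^1|\{v>s\}\triangle\widetilde E|\,ds$. Hence some level set $F=\{v>s\}$ satisfies
\begin{equation}\label{f:4.5}
n\Per(F)+(\varphi_*+1)|F\triangle\widetilde E|\leq nT(H)+C\delta|H| .
\end{equation}

\textbf{Step 3.} The profile. By Theorem \ref{thm:wulff}, the bound $|H|\leq n^d$ and \eqref{f:4.4},
\begin{equation}\label{f:4.6}
\begin{aligned}
n\Per(F)\geq n\varphi_*(\theta|F|)^{1-1/d}&\geq\varphi_*\min\{\theta|F|,|H|\}\\
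&\geq\varphi_*\big(|H|-|F\triangle\widetilde E|\big)-C\delta|H| .
\end{aligned}
\end{equation}
Inserting this into \eqref{f:4.5}, we find
\[
\varphi_*|H|+|F\triangle\widetilde E|\leq nT(H)+C\delta|H| .
\]
So $n\varphi_n\geq\varphi_*-C\delta$, and with \eqref{f:up} this proves \eqref{pri:2}.

\textbf{Step 4.} The shape. The last display and \eqref{f:4.2} give $|F\triangle\widetilde E|\lesssim\delta|H|$. Therefore $\theta|F|=(1+O(\delta))|H|$. By \eqref{f:4.6}, \eqref{f:4.5} and \eqref{f:4.2},
\[
\varphi_*(\theta|F|)^{1-1/d}\leq\Per(F)\leq(1+C\delta)\varphi_*|H|/n .
\]
It follows that $|H|\geq(1-C\delta)n^d$, and then that $\Per(F)\leq(1+C\delta)\varphi_*(\theta|F|)^{1-1/d}$. Since $|F|=(1+O(\delta))|nW_*|$, Theorem \ref{thm:wulff} provides $x\in\R^d$ with $|F\triangle(x+nW_*)|\lesssim\delta^{1/2}n^d$. Only $O(n^{d-1})$ unit cells meet the boundary of $x+nW_*$, so
\[
\big|E\triangle\big(\Z^d\cap(x+nW_*)\big)\big|\lesssim\delta^{1/2}n^d .
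\]
Intersecting with $\C$ and using \eqref{f:4.3}, we obtain \eqref{pri:3}. \qed

\section{Proofs of lemmas stated in Preliminaries}\label{sec:5}

\noindent\textbf{The proof of Lemma \ref{lemma:2.1}.}
Sums and multiples of competitors are competitors for the corresponding data, which gives the seminorm property. Testing with $g$ and with $g\one_{\partial U}$ gives \eqref{f:lip}. For a minimizer $u$,
\[
T(u;U)=\int T(\{u>s\};U)\,ds\geq\int m(\one_{\{g>s\}};U)\,ds .
\]
The reverse inequality follows from the seminorm property and the layer-cake formula for $g$. This proves \eqref{f:coarea}. For \eqref{f:glue}, use a minimizer in each $U_j$ and $g$ elsewhere. The resulting function equals $g$ on $\partial U$ and at both endpoints of every edge of $\mathcal B$.

Finally, packing $Q_N$ with translates of $Q_\ell$ and using \eqref{f:glue}, we get
\[
\limsup_{N\to\infty}\nu_N(\xi)\leq\nu_\ell(\xi)+C|\xi|/\ell .
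\]
So the limit exists, and \eqref{f:sub} holds. \qed

\medskip
\noindent\textbf{The proof of Lemma \ref{lemma:2.2}.}
Join each point of $R\cap E$ to each point of $R\setminus E$ by the path which adjusts the coordinates one after another. Each of these paths uses an edge of $\Sigma(E)$, and each edge is used by at most $h|R|$ of them. One of the two sets has at least $|R|/2$ points, and \eqref{f:poin} follows. \qed

\medskip
\noindent\textbf{The proof of Lemma \ref{lemma:2.3}.}
The bounds \eqref{f:sm1} hold for the mollification of any function with total variation $|\Sigma(E)|$. Let $\omega=S_r\one_{[-1/2,1/2)^d}$, so that $\omega\geq0$ and $\int\omega=1$. For $y\in\R^d$ and $x\in\Z^d$,
\[
v(y+x)=\sum_{z\in\Z^d}\omega(y-z)\one_E(z+x).
\]
Since $\m$ is a seminorm, it follows that
\[
\int_{\R^d}\m\big(v(y+\cdot);Q_\ell\big)\,dy\leq\sum_{z\in\Z^d}\m\big(\one_E(z+\cdot);Q_\ell\big).
\]
Along an edge $\{x,x+\mathrm e_i\}$ of $Q_\ell$, the increment of $v(y+\cdot)-g_{\nabla v(y)}$ equals
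\[
\int_0^1\big[\partial_iv(y+x+s\mathrm e_i)-\partial_iv(y)\big]\,ds .
\]
Its norm in $L^1(dy)$ is $O(\ell\|\nabla^2v\|_{L^1})$. So \eqref{f:lip} gives
\[
\ell^d\int\nu_\ell(\nabla v)\leq\int\m\big(v(y+\cdot);Q_\ell\big)\,dy+C\ell^{d+1}\|\nabla^2v\|_{L^1},
\]
and \eqref{f:sm2} follows. \qed

\medskip
\noindent\textbf{The proof of Lemma \ref{lemma:ext}.}
We use the blocks $B_i\subset B_i'\subset B_i''$ and the set $\K=\K_k$ of Section \ref{sec:6}, now with a fixed $k$. Blocks are identified with their indices, and distances are taken in the maximum norm.

\textbf{Step 1.} The event. Call a block \emph{good} if it is regular and no edge of $B_i''$ has $0<t_e<a$. Given $\eta>0$, Theorem \ref{thm:perc} (a) allows us to fix $k$, and then $a\in(0,1)$, so that a block is bad with probability at most $\eta$. The blocks in one residue class modulo $5$ are independent. So, in a given set of $q$ blocks, more than half are bad with probability at most $2^q\eta^{q/(2\cdot5^d)}$.

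A given block belongs to at most $C_0^q$ $*$-connected sets of $q$ blocks, where $C_0=C_0(d)$. Choose $\eta$ with $2C_0\eta^{1/(2\cdot5^d)}\leq e^{-d-3}$. Then the following holds with probability at least $1-CN^{-3}$: in every $*$-connected set of at least $\log N$ blocks which meets $\{|i|\leq2N\}$, at least half of the blocks are good. We assume this from now on.

\textbf{Step 2.} Colouring. Give the block $i$ the colour $c\in\{0,1\}$ in either of the following cases:
\begin{itemize}
\item $\one_E=c$ on $B_i'$;
\item $B_i$ meets $\K$, and $\one_E=c$ on $\K\cap B_i'$.
\end{itemize}
Since $B_j\subset B_i'$ for $|i-j|\leq1$, the colour is well defined, and $*$-adjacent coloured blocks have the same colour. In both cases,
\begin{equation}\label{f:5.1}
\one_E=c\quad\text{on }\K\cap B_i .
\end{equation}
Let $D$ be the set of uncoloured blocks. For $i\in D$, the function $\one_E$ is not constant on $B_i'$, so $|i|\leq2N$. If $i\in D$ is good, then an open path in $B_i''$ joins $E$ to its complement. Hence $B_i''$ contains an edge of $\Sigma(E)$ with $t_e\geq a$. Let $D^*$ be the union of the $*$-components of $D$ of diameter at least $\log N$. By Step 1,
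\begin{equation}\label{f:5.2}
|D^*|\lesssim\big|\{e\in\Sigma(E):t_e\geq a\}\big| .
\end{equation}

\textbf{Step 3.} We remove the other components of $D$, one at a time. Let $\Gamma$ be one of them, and let $\widehat\Gamma$ be as in Lemma \ref{lemma:top}. The blocks outside $\widehat\Gamma$ which are $*$-adjacent to it are $*$-adjacent to $\Gamma$, so they are not in $D$. They form a connected set, and hence they have a common colour. Repaint all of $\widehat\Gamma$ in this colour, and delete its blocks from $D$.

After this operation, $*$-adjacent coloured blocks still have the same colour. Any other component of $D$ either lies in $\widehat\Gamma$, in which case its diameter is less than $\log N$, or has distance at least $2$ from $\widehat\Gamma$. Consequently, at every stage,
\begin{equation}\label{f:5.3}
\text{the $*$-neighbours of a surviving component carry their original colours.}
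\end{equation}
After finitely many operations, exactly $D^*$ is left.

\textbf{Step 4.} Definition of $PE$. Let $V=\bigcup_{i\in D^*}B_i$. For $x\notin V$, let $c(x)$ be the final colour of the block of $x$, and call $x$ \emph{discordant} if $\one_E(x)\neq c(x)$. Let $Y$ be the set of discordant vertices joined to $V$ by an open path all of whose vertices, except the last, are discordant. Define
\[
\one_{PE}=\one_E\quad\text{on }V\cup Y,\qquad \one_{PE}=c\quad\text{elsewhere}.
\]
By \eqref{f:5.3} and \eqref{f:5.1}, the last discordant vertex of such a path is not in $\K$. Therefore $Y$ lies within distance $k$ of $V$, and $|V\cup Y|\lesssim|D^*|$.

Let $\{x,y\}\in\Sigma(PE)$. The function $c$ takes the same value at neighbouring vertices outside $V$. So one endpoint, say $x$, lies in $V\cup Y$. With \eqref{f:5.2}, this proves (ii). If the edge is open, then $y$ either lies in $V\cup Y$ or is not discordant. In both cases $\one_{PE}=\one_E$ at both endpoints, which proves (i).

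\textbf{Step 5.} Let $x\in E\triangle PE$, so that $x$ is discordant. Suppose first that its block $B_i$ was never repainted. Then $\one_E$ is not constant on $B_i'$. Also $x\notin\K$ by \eqref{f:5.1}, and hence $x\notin\C$. So (iii) holds for $x$.

Otherwise, let $\widehat\Gamma$ be the last repainted set containing $i$. Every block of $\Gamma\subset D$ is within distance $\log N$ of $i$, so an edge of $\Sigma(E)$ is within distance $C\log N$ of $x$. If $x\in\C$, follow an infinite open path from $x$ to its first vertex $y$ in a block outside $\widehat\Gamma$. Then $y\in\K$, and \eqref{f:5.3} and \eqref{f:5.1} give $\one_E(y)=c(x)\neq\one_E(x)$. So this part of the path contains an open edge of $\Sigma(E)$, and it stays within distance $C\log N$ of $x$. This proves (iii), which also implies $PE\subset[-2N,2N]^d$. \qed

\section{Appendix}\label{sec:6}

\subsection{Concentration and percolation estimates}

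\begin{theorem}[{\cite[Corollary 3]{BLM}}]\label{thm:blm}
Let $X$ be an integrable function of finitely many independent variables $t=(t_e)$. Let $X^e$ be its value after $t_e$ is replaced by an independent copy. If $\sum_e\E[(X^e-X)_+^2\mid t]\leq\kappa$ almost surely, then $\PP(X<\E X-s)\leq e^{-s^2/(4\kappa)}$ for all $s>0$.
\end{theorem}

For an integer $k\geq1$ and $i\in\Z^d$, define the $k$-block $B_i=ki+\{0,\dots,k-1\}^d$, and set
\[
B_i'=\bigcup_{|j-i|_\infty\leq1}B_j,\qquad B_i''=\bigcup_{|j-i|_\infty\leq2}B_j .
\]
Let $\K_k\supset\C$ be the set of vertices $x$ joined by an open path to some $y$ with $|x-y|_\infty=k$. The block $B_i$ is \emph{regular} if it meets $\K_k$, and any two points of $\K_k\cap B_i'$ are joined by an open path in $B_i''$. This event depends only on the edges of $B_i''$.

\begin{theorem}[supercritical percolation]\label{thm:perc}
Assume \eqref{a:2}.
\begin{enumerate}
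\item[\rm(a)] With probability at least $1-Ce^{-ck}$, the cube $B_i''$ has an open cluster which meets each of its subcubes of side $k$ and contains each of its open paths of diameter at least $k$. In that case $B_i$ is regular.
\item[\rm(b)] $\PP(0\in\K_k\setminus\C)\leq Ce^{-ck}$.
\item[\rm(c)] With probability tending to $1$ as $n\to\infty$, two given opposite faces of $[-n,n]^d$ are joined within this cube by at least $cn^{d-1}$ edge-disjoint open paths.
\end{enumerate}
\end{theorem}

See \cite{PP,AP} for (a), \cite[Theorems 8.18 and 8.21]{Gr} for (b), and \cite[Theorem 7.68]{Gr} for (c).

\subsection{Geometric results}

Two points of $\Z^d$ are \emph{$*$-adjacent} if their distance in the maximum norm is $1$.

\begin{lemma}[boundary connectivity]\label{lemma:top}
Let $\Gamma\subset\Z^d$ be finite and $*$-connected. Let $\widehat\Gamma$ be the complement of the infinite nearest-neighbour component of $\Z^d\setminus\Gamma$. Then $\widehat\Gamma$ lies in the smallest box containing $\Gamma$. The points outside $\widehat\Gamma$ which are $*$-adjacent to $\widehat\Gamma$ are $*$-adjacent to $\Gamma$, and they form a connected set.
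\end{lemma}

\begin{proof}
The first claim holds because the complement of a box is connected. If $y\in\widehat\Gamma$ and $y'\notin\widehat\Gamma$ are $*$-adjacent, then a shortest nearest-neighbour path between them meets $\Gamma$. So $y'$ is $*$-adjacent to $\Gamma$. The set in question is therefore the exterior boundary of $\Gamma$, which is connected by \cite[Lemma 2.23]{K2}; see also \cite{Ti}.
\end{proof}

\begin{theorem}[quantitative Wulff inequality, \cite{FMP}]\label{thm:wulff}
Let $\nu$ be a norm with Wulff shape $W$. Every set $F\subset\R^d$ of finite volume and perimeter satisfies
\[
\Per(F)\geq d|W|^{1/d}|F|^{1-1/d},
\]
with equality for the dilates of $W$. If $|F|>0$ and $\Per(F)\leq(1+\delta)d|W|^{1/d}|F|^{1-1/d}$, then
\[
\inf_{x\in\R^d}|F\triangle(x+sW)|\leq C(d)\,\delta^{1/2}|F|,\qquad\text{where }|sW|=|F| .
\]
\end{theorem}

\end{document}
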